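\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\S}{{\mathcal S}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Tropical open Hurwitz numbers with immersed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the correspondence theorem of Bertrand, Brugall\'e and Mikhalkin from disjoint embedded circles to arbitrary immersed curves, and we eliminate the local Hurwitz numbers from its multiplicities. For a torus, we show that the generating series of these open Hurwitz numbers are quasimodular forms with rational functions as coefficients.
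\end{abstract}

\maketitle

Open Hurwitz numbers count ramified coverings of a closed oriented surface $S$ by surfaces whose boundary lies over given circles. Bertrand, Brugall\'e and Mikhalkin \cite{BBM} proved that they are weighted numbers of tropical covers. Their theorem has two restrictions. The circles must be embedded and disjoint, and the weight of a tropical cover contains a classical Hurwitz number for each inner vertex. The later versions for admissible covers \cite{CMR}, real covers \cite{MR} and spin covers \cite{CH} also take local Hurwitz numbers as input, and do not treat crossing circles. Explicit weights are known over a tropical line or circle, in particular for simple branch points \cite{CJM,BBBM} and for completed cycles \cite{CJMR}.

In this note we remove both restrictions. The boundary is now an arbitrary immersed curve, with no general position assumption. The tropical covers acquire a second kind of edge, which stands for a strip and has a real weight. The correspondence is Theorem \ref{main}; it is the theorem of \cite{BBM} when no such edge occurs. The new vertices all have multiplicity $1$, and they can replace the old inner vertices. As a result, every open or closed Hurwitz number is, up to an explicit factorial, a sum over tropical covers of products of edge weights (Theorem \ref{explicit}). This holds for all genera, all ramification profiles and all tropical models of $S$.

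We then extend two structural results to immersed boundaries: piecewise polynomiality for the sphere (Corollary \ref{poly}), and the quasimodularity theorem of Eskin and Okounkov for the torus (Theorem \ref{quasi}). The second applies to the number of fixed points of any word in the monodromy of a square-tiled surface (Corollary \ref{words}).

\vspace{1ex}
Finding the coverings bounded by an immersed curve is the classical problem of Picard and Loewner. Descriptions by words and permutations were given by Blank \cite{Bl} and by Ezell and Marx \cite{EM}, and such coverings occur in the Wilson loops of two-dimensional Yang--Mills theory \cite{Ra}. Our new vertices are elementary open-closed cobordisms, as in \cite{LP}. Cutting an immersed disk along chords is also the idea behind the algorithm of \cite{SV}.

\section{Open Hurwitz numbers with immersed boundary}\label{classical}

We start from the following data:
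\begin{itemize}
\item a smooth closed connected oriented surface $S$;
\item a closed oriented $1$-manifold $B$, possibly empty, and a smooth immersion $\gamma:B\to S$;
\item a finite set $\P\subset S\setminus\gamma(B)$;
\item a locally constant function $\delta:S\setminus\gamma(B)\to\ZZ$ which, along any path transverse to $\gamma$, gains $1$ for each branch crossed from right to left;
\item a partition $\mu(p)$ of $\delta(p)$ for each $p\in\P$.
\end{itemize}

A \emph{covering} is an orientation preserving map $f:S_1\to S$ such that
\begin{itemize}
\item $S_1$ is a compact connected oriented surface with oriented boundary $B$, and $f_{|B}=\gamma$;
\item $f$ is an immersion, including along $B$, outside $f^{-1}(\P)$;
\item over a neighborhood of $p\in\P$, the map $f$ is a ramified covering with profile $\mu(p)$;
\item each point $s\notin\gamma(B)\cup\P$ has $\delta(s)$ preimages.
\end{itemize}
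In particular $S_1$ lies on the left of $B$. Isomorphisms of coverings are homeomorphisms over $S$ which are the identity on $B$. Let $\S$ be the set of isomorphism classes. It is finite, as will be seen in section \ref{tropical}.

\begin{defi}
The open Hurwitz number of these data is
$$H_S^\delta(\gamma,\P,\mu)=\sum_{f\in\S}\frac1{|\Aut(f)|}.$$
\end{defi}

For a partition $\nu$ we write $|\nu|$ for its sum, $l(\nu)$ for its length, and $z_\nu=|\Aut(\nu)|\prod_i\nu_i$.

\begin{exa}\label{old}
Suppose that each curve $L$ of a finite family of oriented immersed circles carries a partition $\mu(L)$. Take one component of $B$ for each part of each $\mu(L)$, and let it run along $L$ that many times. Forgetting the identification of $\partial S_1$ with $B$ divides the open Hurwitz number by $\prod_L z_{\mu(L)}$. When the circles $L$ are embedded and disjoint, the quotient is the open Hurwitz number of \cite{BBM}.
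\end{exa}

\begin{exa}\label{hole}
Let $D$ be a small disk around $p\in\P$. Let $\nu$ be either $\mu(p)$, or the partition formed by the parts of $\mu(p)$ greater than $1$. For each part $\nu_i$, add to $B$ a circle running $\nu_i$ times clockwise along $\partial D$. Subtract $|\nu|$ from $\delta$ on $D$, and delete $p$ from $\P$.

This multiplies the open Hurwitz number by $z_\nu$. Indeed, a new covering is obtained from an old one by removing the corresponding disks above $D$, and identifying their boundaries with the new circles in one of $z_\nu$ ways. We say that $p$ has been \emph{replaced by holes}. This applies also to an unramified point, which may first be added to $\P$ with profile $(1,\ldots,1)$.
\end{exa}

Consider a region $R=I\times\Phi$ of $S\setminus\P$ with positively oriented coordinates $(x,\theta)$, where $I$ is a segment and $\Phi$ is a segment or $\RR/\ZZ$. We call $R$ a \emph{box} if the branches of $\gamma$ in $R$ are graphs of smooth functions from $I$ to the interior of $\Phi$. A branch is \emph{forward} if $x$ increases along it, and \emph{backward} otherwise.

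\begin{lemma}\label{pieces}
Let $f$ be a covering and $R$ a box. Each component of $f^{-1}(R)$ is either a cylinder $I\times\RR/w\ZZ$ with $w\in\ZZ_{>0}$, or a strip
$$\{(x,y)\in I\times\RR\ :\ a(x)\le y\le b(x)\},\qquad a<b\text{ on }I,$$
with its natural map to $R$. The lower side of a strip is a forward branch or the bottom of $R$. Its upper side is a backward branch or the top of $R$.
\end{lemma}

\begin{proof}
The map $x\circ f:f^{-1}(R)\to I$ is a proper submersion, and so are its restrictions to $B$ and to the preimages of the top and bottom of $R$. Hence it is a trivial fibration. A component of a fiber is a circle or a segment immersed in $\Phi$, and we parametrize it by arc length. The last assertions hold because $S_1$ lies on the left of $B$.
\end{proof}

An \emph{opposite tangency} of $\gamma$ is a pair of points of $B$ with the same image and opposite tangent directions. Fix a metric on $S$, and let $\mathbf n$ be the left unit normal of $\gamma$. Up to reparametrization, the immersions close to $\gamma$ are the curves $\gamma_u=\exp(u\mathbf n)$, where $u$ is a small function on $B$. Whenever a curve moves, $\delta$ moves with it.

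\begin{lemma}\label{stable}
Assume that $u\ge0$, or that $\gamma$ has no opposite tangency. If $u$ is $C^1$-small enough, independently of $\delta$ and $\mu$, then $\gamma$ and $\gamma_u$ have the same open Hurwitz numbers.
\end{lemma}

\begin{proof}
Around each $s\in\gamma(B)$ choose a narrow rectangular box which contains only the branches through $s$. Let $a$ and $b$ be a forward and a backward branch in it. They meet at $s$, so the inequality $a<b$ fails somewhere.

It still fails after a small perturbation of either kind. If $u\ge0$, then $a$ can only go up and $b$ can only go down. If there is no opposite tangency, then $a$ and $b$ cross transversally. By Lemma \ref{pieces}, no strip above this box has both sides on $B$. So when the branches are moved inside the box, each strip can be adjusted along its only side on $B$, if it has one. This gives a bijection between coverings.

Finitely many of these boxes cover $\gamma(B)$ by their interiors. A partition of unity leads from $\gamma$ to $\gamma_u$ by finitely many moves, each inside one box.
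\end{proof}

Taking $u>0$ generic, we may thus replace any $\gamma$ by a curve whose only singularities are transverse double points.

\section{Tropical open Hurwitz numbers}\label{tropical}

\subsection{Tropical curves and phases}

Edge lengths will play no role, so we regard tropical curves as finite connected graphs with at least one edge. When $B\ne\emptyset$ we also allow a circle without vertices.

\begin{defi}
A tropical model of $(S,\P)$ is a continuous map $\pi:S\to C$ to a tropical curve such that
\begin{itemize}
\item the preimage of the interior of each edge is identified with the product of this interior and $\RR/\ZZ$, with positively oriented coordinates $(x,\theta)$;
\item the preimage $S_v$ of each vertex $v$ is a compact connected surface, bounded by the ends of the adjacent cylinders;
\item each $p\in\P$ lies in a disk $S_v$ containing no other point of $\P$.
\end{itemize}
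The vertices in the last item are the leaves of $C$, and the other ones are its inner vertices. The coordinate $\theta$ is called the phase.
\end{defi}

A \emph{band} in $S_v$ is an embedded rectangle $[0,1]\times[0,\varepsilon]$ which meets $\partial S_v$ exactly along $\{0,1\}\times[0,\varepsilon]$, these two segments being parametrized with unit speed for the phase. An inner vertex $v$ is a \emph{junction} if $S_v$ contains disjoint bands with the following properties: $\gamma$ meets $S_v$ only in segments $[0,1]\times\{y\}$ of these bands with $0<y<\varepsilon$, and $\delta=0$ on the rest of $S_v$ outside the bands.

A component of $B$ is \emph{horizontal} if $\pi\circ\gamma$ maps it to one interior point of an edge. On the other components, a critical point of $x\circ\gamma$ over an edge is a \emph{turning point}.

\begin{defi}
The data of section \ref{classical} are adapted to $\pi$ if
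\begin{itemize}
\item each vertex $v$ such that $S_v$ meets $\gamma(B)$ is a junction;
\item the turning points are nondegenerate and have distinct images in $C$.
\end{itemize}
\end{defi}

A turning point $b$ is \emph{convex} if $\gamma$ turns left there, and \emph{concave} otherwise. We denote by $b^-$ and $b^+$ the forward and the backward branch issuing from $b$. Adaptedness puts no condition on the crossings of $\gamma$ over the edges. We shall see in Theorem \ref{explicit} that every open Hurwitz number reduces to the adapted case.

\subsection{Definition of tropical open Hurwitz numbers}

Fix data adapted to $\pi:S\to C$. A \emph{tropical cover} is a continuous map $h:C_1\to C$ from a tropical curve, which sends the interior of each edge to the interior of an edge by a local homeomorphism, together with the following structure. Each edge $e$ of $C_1$ is either closed or open.
\begin{itemize}
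\item A \emph{closed edge} has a weight $w_e\in\ZZ_{>0}$.
\item An \emph{open edge} has two \emph{sides}. These are continuous maps $s_e^-,s_e^+$ from its interior to the forward and the backward part of $B$ respectively, with $\pi\circ\gamma\circ s_e^\pm=h$. It also has a continuous positive weight function $w_e$, with
$$w_e\equiv\theta\circ\gamma\circ s_e^+-\theta\circ\gamma\circ s_e^-\pmod\ZZ.$$
\end{itemize}
Together the sides must cover the forward and backward branches over the edges of $C$ exactly once, up to finitely many points. Sides and weights at a vertex are understood as limits, and the limit weights must be positive except in case (1) below.

The curve $C_1$ has one vertex for each turning point and one for each horizontal component, lying above the corresponding point of $C$. Its other vertices are the points above the vertices of $C$. They are subject to the following conditions.
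\begin{enumerate}
\item The vertex of a convex turning point $b$ is $1$-valent. Its edge is open, with sides $(b^-,b^+)$ and weight $0$.
\item The vertex of a concave turning point $b$ is of one of two kinds.
\begin{enumerate}
\item It is $2$-valent. An open edge with sides $(b^-,b^+)$ and weight $w$ continues beyond it as a closed edge of weight $w$.
\item It is $3$-valent. Two open edges with sides $(a^-,b^+)$ and $(b^-,a^+)$ and weights $w_1$ and $w_2$ continue beyond it as one open edge with sides $(a^-,a^+)$ and weight $w_1+w_2$. Here $a^-$ and $a^+$ are any two further branches.
\end{enumerate}
\item The vertex of a horizontal component of degree $w$ is $1$-valent. Its edge is closed of weight $w$, and lies on the left of that component.
\item A vertex above a junction is $2$-valent with two open edges. It corresponds to two segments of $\gamma$ in one band, such that the region between them is on the left of both. The sides of the two edges prolong these segments at the two ends of the band, and both weights equal the distance between the segments.
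\item A vertex above the leaf of $p\in\P$ is $1$-valent with a closed edge. The weights of all these edges form the partition $\mu(p)$.
\item At a vertex above any other vertex $v$ of $C$, all edges are closed. The sum of their weights is the same above each half-edge at $v$.
\end{enumerate}
Finally, for one generic point $x$ of $C$ we require that the weights above $x$ add up to $\int_{\RR/\ZZ}\delta(x,\theta)\,d\theta$. The proof of Theorem \ref{main} shows that this then holds for every generic $x$.

Isomorphisms of tropical covers are homeomorphisms over $C$ which preserve weights, sides, and the labels of the vertices of types (1)--(3). The set $\S^\TT$ of isomorphism classes is finite, since $\gamma$ and $\delta$ bound both the number of edges above a point and their weights.

Let $u$ be a vertex of type (6) above $v$. We denote by $H_u$ the number of connected unramified coverings of $S_v$ whose boundary circles are labeled by the half-edges at $u$, with the corresponding images and degrees. Each is weighted by the inverse of its number of automorphisms. This is the local factor of \cite{BBM}. For a vertex of type (5) with an edge of weight $w$ we put $H_u=1/w$. For the types (1)--(4) we put $H_u=1$.

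\begin{defi}
The multiplicity of a tropical cover and the tropical open Hurwitz number are
$$m(h)=\frac1{|\Aut(h)|}\prod_{e\ \mathrm{closed}}w_e\prod_uH_u,
\qquad \TT H_C^\delta(\gamma,\P,\mu)=\sum_{h\in\S^\TT}m(h).$$
\end{defi}

\begin{exa}
In the setting of \cite{BBM}, all components of $B$ are horizontal and there is no open edge. The factors $1/w$ cancel the weights of the edges adjacent to leaves. Dividing by $\prod_Lz_{\mu(L)}$, as in Example \ref{old}, forgets the labels of the vertices of type (3) and cancels the weights of their edges. For every cover with an inner vertex, what remains is the multiplicity of \cite{BBM}.
\end{exa}

\begin{exa}\label{simple}
Replace a simple branch point $p$ lying over an edge by one hole of degree $2$, and perturb this double circle. It has four turning points, all concave. The first two cut the covering at two points of phase close to $\theta(p)$, and the last two reconnect the four loose ends crosswise. The order of the two cuts accounts for the factor $z_{(2)}=2$.

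If the cuts fall on closed edges, one closed edge splits or two closed edges merge. These are the vertices of \cite{CJM}. Otherwise an open edge emits or absorbs a closed edge, or two open edges exchange their upper sides.
\end{exa}

\begin{exa}\label{triangle}
Let $S=\RR^2/\ZZ^2$, and let $C$ be the circle with coordinate $x$. Fix $k\ge1$, and let $\gamma$ consist of three closed geodesics of classes $(1,0)$, $(-1,-k)$ and $(0,k)$. Any two of them cross. Add one simple branch point $p$ in general position, treated as in Example \ref{simple}, and write $d=\delta(p)$.

Away from $p$ there is a single open edge, whose weight gains $k$ in one turn. It must therefore emit at $p$ a closed edge of weight $k$. If the open edge covers the phase of $p$ exactly $m+k$ times just before this, there are $m$ positions for the pair of cuts. The closed edge makes $j\ge0$ complete turns before it ends on the third geodesic. Thus $d=m+k+jk$, and after division by $z_{(2)}$ the tropical numbers have generating series
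$$\sum_{m\ge1}\sum_{j\ge0}km\,q^{m+k+jk}=\frac{k\,q^{k+1}}{(1-q)^2(1-q^k)}.$$
\end{exa}

\begin{thm}\label{main}
For all data adapted to a tropical model $\pi:S\to C$, one has
$$\TT H_C^\delta(\gamma,\P,\mu)=H_S^\delta(\gamma,\P,\mu).$$
\end{thm}

\begin{proof}
We associate a tropical cover to each covering, and show that the coverings associated to $h$ have total weight $m(h)$.

Given $f:S_1\to S$, let $C_1$ be the space of connected components of the fibers of $\pi\circ f$, and let $h:C_1\to C$ be the induced map. Remove from $C$ the vertices and the images of the turning points and horizontal components. Lemma \ref{pieces} applies over every segment of what is left. A cylinder gives a closed edge, weighted by its degree. A strip gives an open edge, with its two sides and with weight $b-a$. It remains to examine a component $Z$ of the fiber above a removed point.

Suppose first that this point is interior to an edge. If $Z$ contains no turning point and no horizontal component, the proof of Lemma \ref{pieces} applies near $Z$, so $Z$ is an interior point of an edge of $C_1$. A horizontal component of $B$ is a whole component of its fiber, because $S_1$ lies on one side of it. It gives a vertex of type (3).

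Now let $Z$ contain a turning point $b$. Near $b$, the map $f$ identifies $S_1$ with the region on the left of $\gamma$. If $b$ is convex, this region lies between $b^-$ and $b^+$. Then $Z=\{b\}$, and we get type (1). If $b$ is concave, the region is the complement of the open tongue between $b^+$ and $b^-$, so $Z$ passes through $b$. Since $Z$ contains no other turning point, it is a circle, or a segment with $b$ in its interior. On one side of $Z$ the nearby fibers have the same shape as $Z$. On the other side they are obtained by deleting a small arc around $b$. A circle gives type (2a) and a segment gives type (2b).

Above a junction the image of $f$ lies in the bands, since $\delta$ vanishes outside them. Lemma \ref{pieces}, applied to a band, shows that $Z$ is the strip between two segments of $\gamma$. This is type (4). Above any other vertex $v$, the surface $S_v$ misses $\gamma(B)$, so $Z\to S_v$ is a covering ramified only over $\P$. This gives types (5) and (6). The weights above a generic $x$ add up to the length of the fiber of $\pi\circ f$, which is $\int\delta\,d\theta$. Hence $h$ is a tropical cover.

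\vspace{1ex}
Conversely, fix $h\in\S^\TT$. Each edge of $C_1$ determines a cylinder or a strip over $S$. We describe the possible pieces of a covering near a vertex $u$.

For type (1), the piece is the region between $b^-$ and $b^+$. For type (2a), it is a cylinder of degree $w$ from which one lift of the tongue is removed; all lifts are equivalent under deck transformations. For type (2b), it is the strip with sides $(a^-,a^+)$ from which we remove the lift of the tongue at distance $w_1$ from the lower side. This lift exists by the congruence on $w_1$, and it avoids both sides because $w_1,w_2>0$. For type (3) the piece is a collar of the horizontal component, and for type (4) it is a strip in a band. In all these cases the piece is unique. It has no automorphism other than the identity, since it is connected and meets $B$.

For type (5), the piece is the map $z\mapsto z^w$ of a disk, which has $w$ automorphisms. For type (6), it is any of the coverings counted by $H_u$. So for every $u$, the weighted number of possible pieces $f_u$ is $H_u$.

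Having chosen the $f_u$, we glue them along the edges. There is one way to glue along an open edge, and there are $w_e$ ways along a closed edge. Each choice yields a compact connected surface with boundary $B$, and a map $f$ which extends $\gamma$ and has the required ramification. The number of preimages under $f$ has the same jumps as $\delta$, so it differs from $\delta$ by a constant. The condition on the sum of the weights forces this constant to vanish. Thus $f$ is a covering. It comes with an isomorphism $\iota$ from its tropical cover to $h$, and by the first part of the proof every such pair $(f,\iota)$ arises in this way.

The group $\prod_u\Aut(f_u)$ acts on the set of gluings. Its orbits are the isomorphism classes of pairs $(f,\iota)$ with these pieces, and its stabilizers are their automorphism groups. Therefore
$$\sum_{(f,\iota)}\frac1{|\Aut(f,\iota)|}=\prod_{e\ \mathrm{closed}}w_e\prod_uH_u.$$
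For a given $f$, the group $\Aut(f)$ acts on the $|\Aut(h)|$ possible isomorphisms $\iota$. So the left hand side equals $|\Aut(h)|\sum_f1/|\Aut(f)|$, where $f$ runs over the coverings associated to $h$.
\end{proof}

We now show that Theorem \ref{main} computes all open Hurwitz numbers, and that vertices of type (6) can always be avoided. We leave aside the trivial cases where $\delta$ is identically zero or takes a negative value.

\begin{thm}\label{explicit}
Consider arbitrary data as in section \ref{classical}, an arbitrary tropical model $\pi:S\to C$ of $(S,\P)$, and a value $d$ of $\delta$. Replace an unramified point of degree $d$ by $d$ holes. After a small perturbation and a diffeomorphism of $S$, the new data are adapted to $\pi$ and every inner vertex of $C$ is a junction. If $\S^\TT$ is their set of tropical covers, then the original open Hurwitz number is
$$H_S^\delta(\gamma,\P,\mu)=\frac1{d!}\sum_{h\in\S^\TT}\ \prod_ew_e,$$
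where $e$ runs over the closed edges of $C_1$ with no vertex above a leaf.
\end{thm}

\begin{proof}
By Example \ref{hole}, the holes multiply the open Hurwitz number by $d!$. After adding them, $B$ is nonempty and $\delta$ vanishes on a nonempty open set $U$. By Lemma \ref{stable} we may assume that the curve has only transverse double points.

For each inner vertex $v$, choose disjoint bands in $S_v$ whose complement is a disk. Let $D_v\subset S$ be a slightly larger closed disk. The $D_v$ and the disks above the leaves are pairwise disjoint. Choose also disjoint small disks $D'_v\subset U$, and a small disk around each point of $\P$, disjoint from them and from the curve. There is an orientation preserving diffeomorphism of $S$ fixing $\P$ which takes each $D'_v$ to $D_v$, and the disk around each $p$ to the disk above its leaf. We transport the data by it. The curve now misses the $D_v$ and the disks above the leaves, and $\delta=0$ on each $D_v$.

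In each band choose a segment $\{t\}\times[0,\varepsilon]$ which is transverse to the curve and contains no double point. We straighten the branches in a thin rectangle around it, and stretch this rectangle over the whole band. This is done by a diffeomorphism supported in a slightly prolonged band, and cut off near its long sides, which lie in $D_v$. Every inner vertex is now a junction. A last small perturbation over the edges, allowed by Lemma \ref{stable}, makes the turning points nondegenerate with distinct images.

We apply Theorem \ref{main}. There is no vertex of type (6). Since $C_1$ is connected and $B\ne\emptyset$, each closed edge has an endpoint of type (2a) or (3), and it is the only closed edge at that vertex. Open edges are determined by their sides. Hence $\Aut(h)$ is trivial. Finally the factors $H_u=1/w$ cancel the weights of the edges that reach the leaves.
\end{proof}

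This formula has no signs and no unknown local factors. We do not claim that it can be evaluated quickly in general: already for a plane curve, deciding whether it bounds an immersed surface is NP-complete \cite{EpM}. When $C$ is a line or a circle, however, there is no junction. The $d$ holes are then unnecessary, and the number of turning points does not grow with the degree.

\section{The sphere and the torus}

Let $S$ be the sphere, and let $C$ be a single edge whose leaves correspond to two points $p_0$ and $p_\infty$. Fix an immersed curve avoiding them, further branch points together with the parts greater than $1$ of their profiles, and finitely many oriented fibers of $\pi$ avoiding these points. Add to the curve one horizontal component along each chosen fiber. Let $\mathbf x$ list the degrees of these components and the parts of $\mu(p_0)$ and $\mu(p_\infty)$, whose lengths are fixed. We exclude the case where there is no boundary and no further ramification. For closed coverings with simple branching, the following is due to Goulden, Jackson and Vakil \cite{GJV}, and the proof follows \cite{CJM}.

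\begin{cor}\label{poly}
The number $|\Aut\mu(p_0)|\,|\Aut\mu(p_\infty)|\,H_S^\delta(\gamma,\P,\mu)$ is a piecewise polynomial function of $\mathbf x$, with finitely many polyhedral domains of polynomiality.
\end{cor}

\begin{proof}
Replace the further branch points by holes, using the parts greater than $1$, and make the fixed curves generic by Lemma \ref{stable}. Up to a constant factor, we are counting tropical covers with labeled leaves. Their vertex set does not depend on $\mathbf x$, so there are finitely many choices for the graph and the sides. Fix one such choice.

An open edge at a vertex of type (1) has at most one possible weight. The possible weights of any other edge are $w_e^0+n_e$ with $n_e\in\ZZ_{\ge0}$, where $w_e^0$ is the smallest one. The conditions at the vertices read $A\mathbf n=\mathbf b(\mathbf x)$. Here $\mathbf b$ is an integral affine function, and $A$ is the incidence matrix of a graph which is acyclic when oriented by the coordinate $x$. A factor $w_e=1+n_e$ in the multiplicity is accounted for by doubling the edge $e$, since it is the number of ways to write $n_e$ as a sum of two nonnegative integers. Incidence matrices are totally unimodular, so the number of nonnegative integer solutions of such a system is piecewise polynomial in its right hand side \cite{St}.
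\end{proof}

Now let $S=\RR^2/\ZZ^2$. Fix $\gamma$ and $\delta$, and for each $p\in\P$ a partition $\alpha(p)$ with parts greater than $1$. Put
$$F(q)=\sum_{d\in\ZZ}H_S^{\delta+d}(\gamma,\P,\mu)\,q^d\in\QQ((q)).$$
Here $\mu(p)$ is $\alpha(p)$ completed by ones, and a term is zero if this is impossible. Let $n$ be the number of components of $B$ plus $\sum_pl(\alpha(p))$, and assume $n\ge1$.

We use the following known result (\cite{EO}, based on \cite{BO}; see also \cite{GM}). \emph{If $B=\emptyset$, then $F$ is a polynomial over $\QQ$ in the Eisenstein series $E_2,E_4,E_6$, of weight at most $\sum_p\big(|\alpha(p)|+l(\alpha(p))\big)$.}

Let $\A_k$ be the module generated by the monomials in $E_2,E_4,E_6$ of weight at most $k$ over the ring
$$\QQ\big[q^{\pm1},\ (1-q^m)^{-1}:m\ge1\big].$$

\begin{thm}\label{quasi}
For any immersion $\gamma$, all coverings counted by $F$ have the same genus $g$, and $F\in\A_{2g-2+2n}$.
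\end{thm}

Example \ref{triangle} shows that poles at roots of unity of every order do occur. The wall-crossing in the proof is a geometric form of a relation in Khovanov's Heisenberg category \cite{Kh}. Moving a curve once around the torus plays the role of the cyclicity of the trace in \cite{BO}.

\begin{proof}
Replacing the branch points by holes with $\nu=\alpha(p)$ changes neither $g$ nor $n$, so we assume $\P=\emptyset$. We write $F_\gamma$ for the series; changing $\delta$ multiplies it by a power of $q$. Let $\rho$ be the sum of the rotation numbers of the components of $\gamma$. The Gauss--Bonnet formula gives $2-2g-n=\rho$. This determines $g$, and we have to prove that $F_\gamma\in\A_{n-\rho}$.

If $\rho\ge2$ then $F_\gamma=0$. We argue by descending induction on $\rho$. By Lemma \ref{stable} we may assume that $\gamma$ has only transverse double points.

\vspace{1ex}
\emph{Wall-crossing.} Along a generic regular homotopy, Lemma \ref{stable} shows that $F_\gamma$ can change only at finitely many opposite tangencies. Near such an instant, by the same lemma, we may suppose that the curve moves only in a small box. This box contains one forward branch $a$ and one backward branch $b$, with $b-a=t\pm x^2$ in suitable coordinates. As in the proof of Lemma \ref{stable}, the coverings for $t<0$ and for $t>0$ correspond to each other, except for those which contain the strip with sides $a$ and $b$. Such a strip requires the sign $+$ and $t>0$.

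Cut this strip in the middle and round off the two tips. The boundary becomes an immersed curve $\hat\gamma$ with two new convex turning points, so $\rho(\hat\gamma)=\rho+1$. Conversely, a covering bounded by $\hat\gamma$ contains the two half-strips, by the description of convex turning points in the proof of Theorem \ref{main}. They can be joined again. Hence, provided the cut never disconnects $S_1$, the jump of $F_\gamma$ is $\pm F_{\hat\gamma}$ up to a power of $q$. We need two cases.

(i) The two branches lie on different components of $B$. The two tips then lie on one boundary circle, so the cut does not disconnect. The curve $\hat\gamma$ has $n-1$ components, and $F_{\hat\gamma}\in\A_{n-\rho-2}$ by induction.

(ii) All components of $\gamma$ are contractible, the two branches lie on the same one, and its lift to $\RR^2$ has no self-tangency. The two points of the lift where the tangency occurs then differ by a nonzero vector $v\in\ZZ^2$. The cut splits this component into two curves of classes $v$ and $-v$. If it disconnected $S_1$, the boundary of each part would have class $\pm v$ in $H_1(S)$, which is impossible. The curve $\hat\gamma$ has $n+1$ components, and $F_{\hat\gamma}\in\A_{n-\rho}$ by induction.

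\vspace{1ex}
\emph{A non-contractible component.} Suppose that some component has class $v\ne0$. Choose $v'\in\ZZ^2$ with $m=\det(v,v')>0$, and translate this component by $tv'$ for $0\le t\le1$. Perturb this homotopy slightly, with fixed ends, to make it generic. No component acquires a self-tangency, so only case (i) occurs. At the end we find $\gamma$ again, while $\delta$ has changed by $\pm m$. Therefore $(1-q^m)F_\gamma\in\A_{n-\rho}$, as required.

\vspace{1ex}
\emph{Contractible components.} Suppose now that all components are contractible. Applying homotheties and translations to their lifts, we move them into disjoint small disks $D_1,\ldots,D_n$. After a slight generic perturbation, only cases (i) and (ii) occur. So we may assume that the $i$-th component $B_i$, of rotation number $\rho_i$, is mapped to the interior of $D_i$.

For a covering $f$, let $T_i$ be the component of $f^{-1}(D_i)$ containing $B_i$. The other components are mapped homeomorphically onto $D_i$. Let $\nu^i$ be the partition formed by the degrees of the boundary circles of $T_i$ over $\partial D_i$. We have $\rho_i+|\nu^i|=\chi(T_i)\le1-l(\nu^i)$, that is,
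\begin{equation}\label{weight}
|\nu^i|+l(\nu^i)\le1-\rho_i.
\end{equation}
In particular there are finitely many possibilities for $T_i\to D_i$. If some $\nu^i$ is empty, then $S_1=T_i$ and $n=1$. These coverings contribute a multiple of a power of $q$, which lies in $\A_{n-\rho}$ by (\ref{weight}).

Otherwise, replace each $T_i$ by $l(\nu^i)$ disks mapped to $D_i$ with degrees $\nu^i_j$, and mark their centers. We get a closed covering of the torus, possibly disconnected, which is unramified outside the marked points and has a marked point on each component. One recovers $f$ by gluing the $T_i$ back. Whether the result is connected depends only on how the marked points are distributed among the components. Thus, up to a power of $q$, the remaining part of $F_\gamma$ is a finite $\QQ$-linear combination of products of series $N$, each counting connected closed coverings with marked points of prescribed ramification indices.

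Each $N$ is a polynomial in $E_2,E_4,E_6$ of weight at most $\sum(m+1)$, where $m$ runs over the indices of its marked points. If all indices exceed $1$, this is the result quoted above. Marking $j$ unramified points multiplies the coefficient of $q^d$ by a polynomial $P(d)$ of degree $j$. This raises the weight by at most $2j$, since $q\frac{d}{dq}$ raises it by $2$. If there is no ramification at all, then $P(0)=0$ and
$$N=\sum_{d\ge1}\frac{P(d)}d\,\sigma_1(d)q^d,$$
which has weight at most $2j$ because $\sum\sigma_1(d)q^d=(1-E_2)/24$. By (\ref{weight}), each product has weight at most $n-\rho$, and the theorem follows.
\end{proof}

We end with a consequence whose statement involves no boundary. Fix a partition $\alpha$ with parts greater than $1$. Let $X_d$ be the set of pairs $(a,b)\in\mathfrak S_d^2$ which generate a transitive group and whose commutator has cycle type $(\alpha,1,\ldots,1)$. These pairs describe the square-tiled surfaces in one stratum. Write $\operatorname{fix}$ for the number of fixed points of a permutation.

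\begin{cor}\label{words}
For any elements $W_1,\ldots,W_s$ of the free group on two letters, with $s\ge1$, the series
$$\sum_{d\ge1}\frac{q^d}{d!}\sum_{(a,b)\in X_d}\ \prod_{i=1}^s\operatorname{fix}W_i(a,b)$$
is a polynomial in $E_2,E_4,E_6$. Its coefficients are rational functions of $q$ with poles only at $0$, $\infty$ and roots of unity.
\end{cor}

\begin{proof}
Let $G\subset S$ be the standard bouquet of two circles, and let $p\notin G$. The elements of $X_d$ give connected closed coverings $f:S_1\to S$ ramified only over $p$. The product counts the lifts to $S_1$ of the disjoint union of the $s$ loops in $G$ spelling the $W_i$. As is usual for word maps \cite{Ni}, we sort these lifts by their image. This image is one of finitely many graphs $\Gamma$ immersed in $G$. It is thus enough to count coverings together with an embedding of a fixed $\Gamma$ over $G$.

Thicken $\Gamma$ to a thin surface $T$ immersed in $S\setminus\{p\}$. Each embedding of $\Gamma$ extends uniquely to an embedding of $T$ over $S$. Removing the interior of $T$ leaves a possibly disconnected covering bounded by the immersed curve $\partial T$, with reversed orientation, and this operation is invertible. Every component has nonempty boundary. The connectedness of $S_1$ depends only on how the circles of $\partial T$ are distributed among the components. We sum over these distributions and over the distributions of the parts of $\alpha$. This expresses the count as a finite sum of products of series to which Theorem \ref{quasi} applies.
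\end{proof}

\end{document}
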